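\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\newcommand{\partn}[1]{{\smallskip \noindent \textbf{#1.}}}
\newcommand{\CC}{\overline{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Maximal entropy measure and normal families]{Semi-hyperbolicity and the maximal entropy measure, via normal families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rivera-Letelier's theorem that a rational map is semi-hyperbolic if and only if its maximal entropy measure is doubling on the Julia set. The idea is to rescale each iterate at a radius chosen by the measure, and to apply Montel's theorem. No analysis of critical orbits is needed.

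The same tools give a direct proof of his characterization of the topological Collet-Eckmann condition.
\end{abstract}

\subjclass[2020]{Primary: 37F10; Secondary: 30D45, 37D25}
\keywords{Semi-hyperbolicity, maximal entropy measure, doubling measure, normal family}

\maketitle

\section{Introduction}

Semi-hyperbolicity~\cite{CJY} and the topological Collet-Eckmann condition~\cite{PRoh} are weak forms of expansion for a rational map, defined by bounds on the degrees of its iterates over small balls. Rivera-Letelier discovered that both can be read from the mass that the maximal entropy measure gives to balls~\cite{Riv}. The purpose of this note is to derive his results from classical function theory.

Throughout, $f$ is a rational map of degree $d \ge 2$, with Julia set~$J$ and maximal entropy measure~$\mu$. For $x$ in the Riemann sphere~$\CC$, $n \ge 0$ and $r > 0$, let $W_n(x,r)$ be the component of $f^{-n}(B(f^n(x),r))$ that contains~$x$, and let $\deg_n(x,r)$ be the degree of the proper map
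$$ f^n : W_n(x,r) \to B(f^n(x),r). $$
The map~$f$ is \emph{semi-hyperbolic} if there are $r > 0$ and $D \ge 1$ such that $\deg_n(x,r) \le D$ for all $x \in J$ and $n \ge 1$. The measure~$\mu$ is \emph{doubling on~$J$} if there are $C_*, t_* > 0$ such that
\begin{equation}\label{e:doubling}
\mu(B(x,2t)) \le C_* \mu(B(x,t))
\end{equation}
for all $x \in J$ and $t \in (0,t_*)$. Our main goal is the following result.

\begin{theoalph}[{\cite[Theorem~A]{Riv}}]\label{t:A}
The map~$f$ is semi-hyperbolic if and only if $\mu$ is doubling on~$J$.
\end{theoalph}

In~\cite{Riv}, semi-hyperbolicity is obtained from doubling in several stages. One first deduces the topological Collet-Eckmann condition, through the equivalences of~\cite{PRS}, and then the existence of nice couples of large modulus, from~\cite{PRiv}. Given a recurrent critical point in~$J$, a nest of such couples produces annuli that contradict doubling and the uniform perfectness of~$J$. Yin's characterization of semi-hyperbolicity by non-recurrence~\cite{Yin} finishes the argument. The opposite implication is quoted from Ha{\"\i}ssinsky and Pilgrim~\cite[Proposition~4.2.9]{HP}.

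We use none of these results. Restrict~$f^n$ to the ball about~$x$ of mass $d^{-n}/2$, and rescale this ball to the unit disk. The resulting maps omit a set of mass at least~$1/2$, so they form a normal family. Doubling prevents a limit from being constant, and then Hurwitz's theorem bounds the degrees. This is the whole argument, and it is carried out in~\S\ref{ss:mass to degree}. We also prove the opposite implication, by a length-area estimate.

The map~$f$ satisfies the \emph{topological Collet-Eckmann (TCE) condition} if there are $r > 0$, $D \ge 1$ and $\theta \in (0,1)$ such that, for every $x \in J$, the set $\{ n \ge 1 : \deg_n(x,r) \le D \}$ has lower density at least~$\theta$.

\begin{theoalph}[{\cite[Theorem~B]{Riv}}]\label{t:B}
The map~$f$ satisfies the TCE condition if and only if there are $C, \alpha, t_0 > 0$ such that $\mu(B(x,t)) \ge C t^\alpha$ for all $x \in J$ and $t \in (0,t_0)$.
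\end{theoalph}

In~\cite{Riv} both halves of this theorem are deduced from~\cite{PRS}. In~\S\ref{s:TCE} we obtain them from the tools developed for Theorem~\ref{t:A}. That section plays no role in the proof of Theorem~\ref{t:A}.

\subsection{Notes and references}
The link between bounded degrees and non-constant limits of rescaled iterates is known: see Lyubich and Minsky~\cite{LM}, Ha{\"\i}ssinsky and Pilgrim~\cite[\S4.2]{HP}, and Bonk, Hlushchanka and Meyer~\cite[\S12]{BHM}. The last two works prove semi-hyperbolicity by such rescalings, starting from geometric hypotheses on covers of~$J$. Testing normality by the mass of a pulled-back measure is familiar in bifurcation theory, see~\cite{DF}, and Ji and Xie recover rescaling radii from the bifurcation measure in~\cite[\S7]{JX}. Our contribution is the observation that, with the radii chosen by~$\mu$, normality holds for every rational map, and doubling is what rules out constant limits.

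Lemma~\ref{l:distortion} is a version of the usual distortion lemmas for pull-backs of bounded degree, compare~\cite{CJY,PRoh}. The stopping time argument that follows it is an instance of the conformal elevator principle, and the telescoping in~\S\ref{s:TCE} follows the idea of~\cite{PRoh}. Li proved an analogue of Theorem~\ref{t:A} for interval maps, along the lines of~\cite{Riv}, see~\cite{Li}. We do not discuss the results of~\cite{Riv} on John domains or on the optimal exponent~$\alpha$.

\section{Preliminaries}

Distances, derivatives and areas in~$\CC$ refer to the spherical metric of curvature~$1$, so that $\diam \CC = \pi$. The unit disk of the plane is denoted by~$\D$. We will often use that $W_n(x,r)$ and $\deg_n(x,r)$ are non-decreasing in~$r$, and that for $0 \le j \le n$,
\begin{equation}\label{e:forward}
f^j(W_n(x,r)) = W_{n-j}(f^j(x),r)
\quad\text{and}\quad
\deg_{n-j}(f^j(x),r) \le \deg_n(x,r).
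\end{equation}

\subsection{Maximal entropy measure}
For a non-constant holomorphic map~$g$ with values in~$\CC$, define the measure $g^*\mu$ by
$$ g^*\mu(A) = \int \# (A \cap g^{-1}(w)) \, d\mu(w). $$
We recall from~\cite{FLM,Lju,Man} that $\mu$ is an invariant probability measure without atoms, that its support is~$J$, and that $(f^n)^*\mu = d^n \mu$. Moreover, $d^{-n}(f^n)^*\omega \to \mu$ weakly, where $\omega$ is the normalized area form. It follows that
\begin{equation}\label{e:Jacobian}
\mu(W_n(x,r)) = \deg_n(x,r) \, d^{-n} \mu(B(f^n(x),r)).
\end{equation}
By compactness, sets of small diameter have uniformly small mass, and
$$ m(t) := \inf_{y \in J} \mu(B(y,t)) > 0 \quad \text{for every } t > 0. $$
The next property is also standard, see for example~\cite{HubP}. We regard the Laplacian~$\Delta$ as a conformally invariant operator from functions to distributional $2$-forms.

\begin{fact}\label{f:potential}
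Near each point of~$\CC$ we have $\mu = \Delta u$ for a continuous subharmonic function~$u$.
\end{fact}

Indeed, $d^{-1}f^*\omega - \omega$ is smooth with integral zero, so it equals $\Delta v$ for a smooth function~$v$. Hence $d^{-n}(f^n)^*\omega = \omega + \Delta \sum_{j<n} d^{-j} v \circ f^j$, and the series converges uniformly.

If $g$ takes values in the domain of~$u$, then $g^*\mu = \Delta(u \circ g)$. This is conformal invariance away from the critical points of~$g$, and neither side charges points.

\subsection{Teichm{\"u}ller's estimate}
We use the following classical inequality, also known as the Loewner property of the sphere.

\begin{fact}\label{f:Teich}
For each $\eta > 0$ there is $a > 0$ with the following property. Let $E, F \subset \CC$ be disjoint continua. Suppose that some Borel function $\rho \ge 0$ has integral at least~$1$ along every rectifiable path from~$E$ to~$F$, and that the area integral of $\rho^2$ is at most~$a$. Then
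$$ \min \{ \diam E, \diam F \} \le \eta \dist(E,F). $$
\end{fact}

To get this form from Teichm{\"u}ller's modulus theorem~\cite[Theorem~4-7]{Ahl}, take closest points $p \in E$, $q \in F$, and points $p' \in E$, $q' \in F$ farthest from~$p$ and~$q$ respectively. The annulus between $E$ and~$F$ has modulus at least~$1/a$. So, by that theorem, the chordal cross-ratio $|p-q||p'-q'|/(|p-p'||q-q'|)$ is large when $a$ is small. By the triangle inequality it is at most $2\tau + \tau^2$, where $\tau = |p-q| / \min\{|p-p'|,|q-q'|\}$. Thus $\tau$ is large.

\section{Semi-hyperbolicity}

In this section we prove Theorem~\ref{t:A}. The two subsections, one for each implication, are independent.

\subsection{Doubling implies semi-hyperbolicity}\label{ss:mass to degree}

\begin{lemm}\label{l:normal}
Let $g_k : \D \to \CC$ be non-constant holomorphic maps such that $g_k^*\mu(\D) \le 1/2$.
\begin{enumerate}
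\item[1.] A subsequence of $(g_k)$ converges locally uniformly.
\item[2.] If $(g_k)$ converges locally uniformly to a constant, then $g_k^*\mu(\lambda \D) \to 0$ for each $\lambda \in (0,1)$.
\end{enumerate}
\end{lemm}

\begin{proof}
\partn{1}
Choose $c > 0$ so that every ball of radius~$c$ has mass less than~$1/4$. The set omitted by~$g_k$ has mass at least~$1/2$, so it is not covered by two such balls. It therefore contains three points at mutual distances at least~$c$. The M{\"o}bius maps sending such triples to $(0,1,\infty)$ form a compact family, and the assertion follows from Montel's theorem.

\partn{2}
Let $w$ be the constant, and let $u$ be given by Fact~\ref{f:potential} near~$w$. Take a smooth function $\chi \ge 0$ with compact support in~$\D$ and equal to~$1$ on~$\lambda\D$. For large~$k$,
$$ g_k^*\mu(\lambda\D) \le \int \chi \, \Delta(u \circ g_k) = \int (u \circ g_k - u(w)) \, \Delta\chi, $$
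and this tends to~$0$ because $u$ is continuous.
\end{proof}

For $x \in \CC$ and $n \ge 0$ put
$$ s_n(x) := \sup \{ t > 0 : \mu(B(x,t)) \le d^{-n}/2 \}. $$
Since $\mu$ has no atoms, $0 < s_n(x) < \pi$. By definition,
\begin{equation}\label{e:radius}
\mu(B(x,s_n(x))) \le d^{-n}/2 < \mu(B(x,t)) \quad \text{for all } t > s_n(x).
\end{equation}
Let $\varphi_{x,n} : \D \to B(x,s_n(x))$ be the map $z \mapsto \tan(s_n(x)/2) z$ followed by a rotation of the sphere sending~$0$ to~$x$, and put $g_{x,n} := f^n \circ \varphi_{x,n}$. For $\lambda \in (0,1)$, the convexity of the tangent gives $B(x,\lambda s_n(x)) \subset \varphi_{x,n}(\lambda\D)$. Hence
\begin{equation}\label{e:rescaled}
g_{x,n}^*\mu(\D) \le 1/2
\quad\text{and}\quad
g_{x,n}^*\mu(\lambda\D) \ge d^n \mu(B(x,\lambda s_n(x))).
\end{equation}

\begin{prop}\label{p:degree}
For each $\lambda \in (0,1)$ and $\kappa > 0$ there are $r > 0$ and $D \ge 1$ such that, for all $x \in \CC$ and $n \ge 0$,
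$$ \mu(B(x,\lambda s_n(x))) \ge \kappa d^{-n} \quad\text{implies}\quad \deg_n(x,r) \le D. $$
\end{prop}

\begin{proof}
If not, there are pairs $(x_k,n_k)$ that satisfy the first inequality and have $\deg_{n_k}(x_k,1/k) > k$. Write $\varphi_k$ and~$g_k$ for the corresponding maps. By~\eqref{e:rescaled} and Lemma~\ref{l:normal}, along a subsequence $g_k$ converges locally uniformly to a non-constant map~$g$.

Choose a small $b \in (0,1)$ such that $g \ne g(0)$ on the circle $|z| = b$. For large~$k$, the image of this circle by~$g_k$ misses $B(g_k(0),1/k)$. So the connected set $W_{n_k}(x_k,1/k)$, which contains $\varphi_k(0)$, misses the boundary of $\varphi_k(b\D)$ and lies in $\varphi_k(b\D)$. Thus the equation $g_k(z) = g_k(0)$ has more than~$k$ solutions in~$b\D$, counted with multiplicity. But by Hurwitz's theorem, for large~$k$ it has as many solutions there as $g(z) = g(0)$, a contradiction.
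\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}, ``if'' part]
After increasing $C_*$ to at least $1/m(t_*)$, inequality~\eqref{e:doubling} holds for all $t > 0$. For $x \in J$ and $n \ge 1$, applying it twice and using~\eqref{e:radius} gives
$$ \mu(B(x,s_n(x)/2)) \ge C_*^{-2} \mu(B(x,2s_n(x))) > C_*^{-2} d^{-n}/2. $$
Proposition~\ref{p:degree}, with $\lambda = 1/2$ and $\kappa = C_*^{-2}/2$, shows that $f$ is semi-hyperbolic.
\end{proof}

\subsection{Semi-hyperbolicity implies doubling}

\begin{lemm}\label{l:length-area}
For each $r \in (0,1]$, $D \ge 1$ and $\eta > 0$ there is $\varepsilon \in (0,r)$ such that, whenever $\deg_n(x,r) \le D$, every component~$F$ of $\CC \setminus W_n(x,r)$ satisfies
$$ \min \{ \diam W_n(x,\varepsilon), \diam F \} \le \eta \dist(x,F). $$
\end{lemm}

\begin{proof}
Put $h(z) = \dist(f^n(z),f^n(x))$ and $\Lambda = \log(r/\varepsilon)$. Define $\rho = |(f^n)'|/(\Lambda h)$ on the part of $W_n(x,r)$ where $h > \varepsilon$, and $\rho = 0$ elsewhere. A path from $E = \overline{W_n(x,\varepsilon)}$ to~$F$ starts with $h \le \varepsilon$, and has $h = r$ when it first leaves $W_n(x,r)$. So the integral of~$\rho$ along it is at least~$1$. By a change of variables, the area integral of~$\rho^2$ is at most
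$$ \frac{D}{\Lambda^2} \int_\varepsilon^r \frac{2\pi \sin t}{t^2} \, dt \le \frac{2\pi D}{\Lambda}. $$
For small~$\varepsilon$ we conclude by Fact~\ref{f:Teich}.
\end{proof}

\begin{lemm}\label{l:distortion}
For each $r \in (0,1]$ and $D \ge 1$ there is $\varepsilon \in (0,r)$ such that, whenever $\deg_n(x,r) \le D$,
$$ \diam W_n(x,\varepsilon) \le \tfrac12 \dist(x, \CC \setminus W_n(x,r)). $$
\end{lemm}

\begin{proof}
Decreasing~$r$ preserves the hypothesis and strengthens the conclusion, so we assume that all balls of radius~$r$ have mass at most~$1/2$. Choose $\sigma \in (0,1)$ so that every Borel set of diameter less than~$\sigma$ has mass less than $1/(2D)$ and contains at most one critical value of~$f$. Let $\delta$ be the radius given by Lemma~\ref{l:length-area} for $(r,D,\sigma/4)$, and let $\varepsilon$ be the radius it gives for $(\delta,D,1/2)$. Suppose that $\deg_n(x,r) \le D$.

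\partn{1}
\emph{We have $\diam W_n(x,\delta) < \sigma$.} Outside a compact subset, $W_n(x,r)$ is an unramified covering of degree at most~$D$ of a thin annulus along the boundary of $B(f^n(x),r)$. So it has at most~$D$ ends, and its complement has at most~$D$ components. By the invariance of~$\mu$, this complement has mass at least~$1/2$. One of its components~$F$ therefore has mass at least $1/(2D)$, and so $\diam F \ge \sigma$. Since $(\sigma/4)\dist(x,F) < \sigma$, the claim follows from the choice of~$\delta$.

\partn{2}
\emph{The set $W_n(x,\delta)$ is simply connected.} By~\eqref{e:forward}, part~1 applies to each of the sets $f^j(W_n(x,\delta))$, $0 \le j \le n$, so each contains at most one critical value of~$f$. The last of them is a ball. A component of the preimage by~$f$ of a topological disk containing at most one critical value is again a topological disk. The claim follows by descending induction on~$j$.

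\partn{3}
By parts~1 and~2, the set $F' = \CC \setminus W_n(x,\delta)$ is connected and has diameter $\pi > \diam W_n(x,\varepsilon)$. The choice of~$\varepsilon$ gives $\diam W_n(x,\varepsilon) \le \frac12 \dist(x,F')$. As $F'$ contains $\CC \setminus W_n(x,r)$, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}, ``only if'' part]
Let $r \le 1$ and $D$ be semi-hyperbolicity constants, and let $\varepsilon$ be given by Lemma~\ref{l:distortion}. Fix $x \in J$ and $t \in (0,r/2)$. The ball $B(x,2t)$ has positive mass and lies in $W_0(x,r)$, while $\mu(W_n(x,r)) \le D d^{-n}$ by~\eqref{e:Jacobian}. So there is a least $n \ge 1$ such that $B(x,2t) \not\subset W_n(x,r)$. Then $B(x,2t) \subset W_{n-1}(x,r)$, and Lemma~\ref{l:distortion} gives $W_n(x,\varepsilon) \subset B(x,t)$. By~\eqref{e:Jacobian},
$$ \mu(B(x,2t)) \le D d^{1-n} \quad\text{and}\quad \mu(B(x,t)) \ge m(\varepsilon) d^{-n}. $$
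Thus \eqref{e:doubling} holds with $C_* = Dd/m(\varepsilon)$.
\end{proof}

\begin{rema}
Both arguments work at one point at a time. They show that, for any rational map of degree at least two and any $x \in J$, inequality~\eqref{e:doubling} holds at~$x$ for some~$C_*$ and all small~$t$ if and only if $\sup_n \deg_n(x,r) < \infty$ for some $r > 0$.
\end{rema}

\section{TCE condition}\label{s:TCE}

We now deduce Theorem~\ref{t:B} from the results of the previous section.

\begin{proof}[Proof of Theorem~\ref{t:B}, ``if'' part]
Put $b_n(x) = \log (s_n(x)/s_{n+1}(x)) \ge 0$.

\partn{1}
\emph{There is $K$ such that $b_n(x) \le K$ for all $x$ and~$n$.} Otherwise there are pairs $(x_k,n_k)$ with $s_{n_k+1}(x_k) < s_{n_k}(x_k)/k$. By~\eqref{e:radius} and~\eqref{e:rescaled}, the maps $g_k = g_{x_k,n_k}$ satisfy $g_k^*\mu(k^{-1}\D) > 1/(2d)$. By part~1 of Lemma~\ref{l:normal}, a subsequence of the maps $z \mapsto g_k(2z/k)$ converges to a constant. This contradicts part~2 of that lemma with $\lambda = 1/2$.

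\partn{2}
After decreasing~$C$, the lower bound on~$\mu$ holds for all $t \in (0,\pi)$. So for $x \in J$ we have $C s_n(x)^\alpha \le d^{-n}/2$, and therefore
$$ \liminf_{N \to \infty} \frac1N \sum_{n=1}^N b_n(x) \ge \beta := \frac{\log d}{\alpha}. $$
By part~1, the set of~$n$ with $b_n(x) > \beta/2$ has lower density at least $\beta/(2K)$. For each such~$n$, \eqref{e:radius} gives
$$ \mu(B(x, e^{-\beta/2} s_n(x))) > d^{-n-1}/2. $$
Proposition~\ref{p:degree}, with $\lambda = e^{-\beta/2}$ and $\kappa = 1/(2d)$, yields the TCE condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}, ``only if'' part]
Let $r \le 1$, $D$ and~$\theta$ be the TCE constants, and call $n \ge 1$ \emph{good for~$x$} if $\deg_n(x,r) \le D$. Let $\varepsilon$ be given by Lemma~\ref{l:distortion} for $(r,D)$, and let $\varepsilon'$ be given by the same lemma for $(\varepsilon,D)$. Choose an integer $\ell \ge 1$ with $D d^{-\ell} < m(\varepsilon')$.

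\partn{1}
Let $x \in J$. If $n \ge \ell$ is good for~$x$, then $W_n(x,r)$ has too little mass to contain $B(x,\varepsilon')$, so $\diam W_n(x,\varepsilon) < \varepsilon'/2$.

Now let $n$ and $n' \ge n + \ell$ be good for~$x$. By~\eqref{e:forward}, $n'-n$ is good for $f^n(x)$, and the preceding bound gives $f^n(W_{n'}(x,\varepsilon)) \subset B(f^n(x),\varepsilon')$. Hence $W_{n'}(x,\varepsilon) \subset W_n(x,\varepsilon')$, and by the choice of~$\varepsilon'$,
$$ \diam W_{n'}(x,\varepsilon) \le \tfrac12 \dist(x, \CC \setminus W_n(x,\varepsilon)) \le \tfrac12 \diam W_n(x,\varepsilon). $$

\partn{2}
Fix an integer $A > \ell/\theta$ and a number $\alpha > A \log_2 d$. For $x \in J$ and all large~$k$, at least $\ell k$ integers in $[1,Ak]$ are good for~$x$. Taking every $\ell$-th one, we get good integers $\ell \le n_1 < \dots < n_k \le Ak$ with gaps at least~$\ell$. By part~1, $W_{n_k}(x,\varepsilon) \subset B(x,2^{-k})$, so~\eqref{e:Jacobian} gives
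$$ \mu(B(x,2^{-k})) \ge m(\varepsilon) d^{-Ak}. $$
Thus $\mu(B(x,t)) \ge t^\alpha$ for all~$t$ below a threshold that may depend on~$x$.

\partn{3}
It remains to make the bound uniform. The sets
$$ X_j = \{ x \in J : \mu(\overline{B}(x,t)) \ge t^\alpha \text{ for all } t \in (0,1/j) \}, \quad j \ge 1, $$
cover~$J$. They are closed, because the mass of a closed ball is upper semi-continuous in its center. By Baire's theorem, some~$X_j$ contains a non-empty relatively open subset of~$J$. Every such subset is mapped onto~$J$ by some iterate~\cite[Corollary~14.2]{Mil}, so $f^q(X_j) = J$ for some~$q$. Let $L > \sup |(f^q)'|$. Given $y \in J$, choose $x \in X_j$ with $f^q(x) = y$. By invariance, for $t \in (0,1/j)$,
$$ \mu(B(y,Lt)) = \mu(f^{-q}(B(y,Lt))) \ge \mu(\overline{B}(x,t)) \ge t^\alpha. $$
This is the required estimate, with $C = L^{-\alpha}$ and $t_0 = L/j$.
\end{proof}

\end{document}
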